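\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the Bogomolov conjecture over function fields]
{A short proof of the Bogomolov conjecture for curves and divisors
over function fields}
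\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a function field, the Bogomolov conjecture predicts that a non-isotrivial
curve of genus at least $2$ has only finitely many points of small
N\'eron--Tate height in its Jacobian. Yamaki proved this over every function
field, by showing that a subvariety of dimension $1$ or of codimension $1$ in
an abelian variety is special if its small points are dense.

We give a short proof of these theorems, in any characteristic and any
transcendence degree. The global input is the product formula, applied to an
interpolation determinant. The local input is the Fourier expansion of a
non-archimedean theta function. We use no equidistribution theorem, Berkovich
space, admissible pairing, or intersection theory on models.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bogomolov conjecture for curves}

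Fix an algebraically closed field $k$, a normal projective variety
$\mathfrak{B}$ over $k$ of positive dimension, and an ample line bundle
$\mathcal{H}$ on $\mathfrak{B}$. These data define heights over an algebraic
closure $\Kb$ of $K := k(\mathfrak{B})$.

Consider a smooth projective curve $C$ over $\Kb$ of genus $g \geq 2$. A
divisor of degree $1$ on $C$ determines an embedding $\jmath$ of $C$ in its
Jacobian $J_C$, and a symmetric theta divisor determines the N\'eron--Tate
semi-norm $\|\cdot\|_{NT}$ on $J_C(\Kb)$. One calls $C$ \emph{isotrivial} if it
is the base change of a curve over $k$. The Bogomolov conjecture for curves
over $K$ is the following statement.

\begin{Theorem}[cf.\ \S\,\ref{ss:curves}] \label{thm:BC}
Suppose that $C$ is not isotrivial, and let $P \in J_C(\Kb)$. Then the set
$\{ x \in C(\Kb) \mid \|\jmath(x) - P\|_{NT} \leq \epsilon \}$ is finite for
some $\epsilon > 0$.
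\end{Theorem}

The analogue over number fields is due to Ullmo \cite{Ul}, and Zhang
\cite{Zh98} extended it to all subvarieties of abelian varieties. Cinkir
\cite{Ci} proved Theorem~\ref{thm:BC} when $\mathfrak{B}$ is a curve in
characteristic $0$, and Yamaki \cite{Ya17} proved it in general. The purpose of
this paper is to give a simpler proof.

\subsection{Small points on curves and divisors in abelian varieties}

Let $A$ be an abelian variety over $\Kb$, and let $\hh_L$ be the canonical
height attached to an even ample line bundle $L$. A subvariety $X \subset A$
\emph{has dense small points} if $\{ x \in X(\Kb) \mid \hh_L(x) \leq \epsilon \}$
is Zariski dense in $X$ for every $\epsilon > 0$. Let
$\Tr_A : \widetilde{A}^{\Kb/k} \otimes_k \Kb \to A$ be the $\Kb/k$-trace, that
is, the universal homomorphism to $A$ from an abelian variety defined over $k$.
Then $X$ is \emph{special} if
\[
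X = \Tr_A \bigl( \widetilde{Y} \otimes_k \Kb \bigr) + G + \tau
\]
for a subvariety $\widetilde{Y} \subset \widetilde{A}^{\Kb/k}$, an abelian
subvariety $G \subset A$ and a torsion point $\tau$. Yamaki derived
Theorem~\ref{thm:BC} from the next two results, which we also reprove.

\begin{Theorem}[cf.\ \S\,\ref{ss:results}] \label{thm:dim1}
A subvariety of $A$ of dimension $1$ with dense small points is special.
\end{Theorem}

\begin{Theorem}[cf.\ \S\,\ref{ss:results}] \label{thm:codim1}
A subvariety of $A$ of codimension $1$ with dense small points is special.
\end{Theorem}

The earlier proofs that work in every characteristic fall into two families.
The first goes back to Gubler \cite{Gu07}. It treats the places of bad
reduction by equidistribution on Berkovich spaces \cite{Gu08} and by the
structure of the canonical measures of subvarieties, which is obtained from
semistable alterations \cite{Gu10, Ya13, Ya16}. A second argument is then
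needed for everywhere good reduction. For this, Yamaki \cite{Ya17, Ya18} uses
intersection theory on abelian schemes and heights in families. Xie and Yuan
\cite{XY} use non-proper intersections and the Manin--Mumford conjecture. Lin,
Lu and Yap \cite{LLY} use Moret-Bailly's key formula and the Faltings height.
The last two papers treat subvarieties of every dimension.

The second family concerns curves in their Jacobians. Looper, Silverman and
Wilms \cite{LSW} and Yuan \cite{Yu} obtain uniform bounds from Zhang's
admissible pairing \cite{Zh93}, arithmetic intersection inequalities on
$C \times C$, and Cinkir's estimates for metrized graphs. In characteristic $0$
there is also a complex-analytic method \cite{GH, CGHX}.

Our proof uses none of these results. Besides the textbook theory of abelian
varieties and their heights, it needs only Raynaud's uniformization of line
bundles, in the form of Proposition~\ref{prop:theta}. A single estimate
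handles good and bad places together, and the dimension of $\mathfrak{B}$ plays
no role. On the other hand, we obtain no uniform bounds, and we do not treat
subvarieties of intermediate dimension.

\subsection{Idea}

For an effective divisor $E$ on $A$, cut out by a section $s$, put
\[
c(E) := \sum_v \log \sup_x \|s(x)\|_v \geq 0,
\]
where the metrics are the canonical ones. We call $c(E)$ the \emph{size} of $E$.

Let $g := \dim A \geq 2$, and let $D$ be a prime divisor with trivial
stabilizer and dense small points. For $n$ invertible in $k$, the prime divisor
$E_n := [n](D)$ again has dense small points, and it is numerically equivalent
to $n^{2g-2} D$. Interpolation at its small points gives
\begin{equation} \label{eq:idea}
c(E_n) = o(n^{2g-2}).
\end{equation}

We can also compute $c(E_n)$ place by place. At each $v$, the equation of $D$
defines a piecewise quadratic function $f_v$ on a real torus, and
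$n^{-2g} c(E_n)$ is the sum over $v$ of the largest Riemann sum of $f_v$ with
mesh $1/n$. The breaks of $f_v$ lie on hyperplanes with rational directions.
For this reason the largest Riemann sum exceeds the integral by at least a
constant times $n^{-2}$, unless the torus is a point. So \eqref{eq:idea} forces
every torus to be a point, and then it says that $c(D) = 0$.

Once $c(D) = 0$, the torsion translates of $D$ embed $A$ in a projective space
in such a way that small points have small naive height. Every subvariety with
dense small points is then defined over $k$. Theorem~\ref{thm:BC} is the case
of a theta divisor.

Several of these ideas have earlier sources. The passage from curves to
divisors by taking sums, and the use of torsion translates of $D$ to map $A$ to
a projective space over $k$, are Yamaki's \cite{Ya17}. The vanishing of $c(D)$
appears in \cite{LLY} in the case of everywhere good reduction. Following a
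height along the sequence $[n](D)$ goes back to Philippon \cite{Ph}, and
playing small points against a polyhedral structure goes back to Gubler
\cite{Gu07}. The proof of \eqref{eq:idea} adapts a device that Mignotte
\cite{Mi} used for polynomials in one variable: one looks for a small multiple
whose degree is only slightly larger than that of the given polynomial.

\subsection{Organization}

Section~\ref{s:prelim} states the classical facts that we use.
Section~\ref{s:local} contains two estimates at a single place. In
Section~\ref{s:size} we prove \eqref{eq:idea} and deduce that $c(D) = 0$. The
three theorems are proved in Section~\ref{s:main}.

\section{Preliminary} \label{s:prelim}

\subsection{Notation and convention}

A \emph{place} of a finite extension $K'$ of $K$ is a prime divisor $v$ on the
normalization of $\mathfrak{B}$ in $K'$. If $v$ lies over the prime divisor
$v_0$ of $\mathfrak{B}$, we normalize $|\cdot|_v$ so that it extends
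$\exp(-\ord_{v_0})$, and we give $v$ the weight
$\deg_{\mathcal{H}}(v_0)\,[K'_v : K_{v_0}]/[K':K]$. The symbol $\sum_v$ always
denotes the \emph{weighted} sum over the places of a finite extension over
which the objects involved are defined. The choice of the extension does not
matter, and the product formula holds \cite[\S 1.4]{BG}. We write $\KK_v$ for
the completed algebraic closure of $K'_v$. Note that
$\log |\KK_v^{\times}|_v = \QQ$.

The naive height on projective space is
$h(x_0 : \dots : x_n) := \sum_v \log \max_i |x_i|_v \geq 0$. If
$h(1 : a_1 : \dots : a_n) = 0$, then the $a_i$ are rational functions without
poles on a normal projective variety, and so they lie in $k$.

Subvarieties are closed, irreducible and reduced. An abelian variety over $\Kb$
is \emph{constant} if it is of the form $\widetilde{A} \otimes_k \Kb$. Its
\emph{constant subvarieties} are the base changes of subvarieties of
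$\widetilde{A}$. We write $\equiv$ for numerical equivalence and $T_a$ for
translation by $a$. The stabilizer $\Stab(X)$ of a subvariety $X$ is always
taken as a subgroup \emph{scheme}.

The canonical height $\hh_M$ of a line bundle $M$ on $A$ is the sum of a
quadratic form and a linear form. In particular it vanishes at torsion points,
which are Zariski dense, and it is invariant under translation by them. For $L$
even and ample, $\hh_L^{1/2}$ is a semi-norm, and homomorphisms of abelian
varieties are bounded for these semi-norms. Hence the property of having dense
small points does not depend on $L$, and it passes to images under
homomorphisms and to sums $X + Y$ of subvarieties.

\subsection{Canonical metrics and the size of a divisor}

A rigidified line bundle $M$ on $A$ carries N\'eron's metrics $\|\cdot\|_v$
over $A(\KK_v)$; see \cite[\S 9.5]{BG} and \cite[Chapter~11]{La}. They are
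bounded, they come from a model for almost all $v$, and
\begin{equation} \label{eq:height}
\sum_v \log \|\omega\|_v = - \hh_M(x)
\qquad \bigl( x \in A(\Kb),\ 0 \neq \omega \in M|_x \bigr).
\end{equation}
We call a family of metrics \emph{canonical} if it differs from this one by
constants $\gamma_v > 0$, almost all equal to $1$, with
$\sum_v \log \gamma_v = 0$. This notion does not depend on the rigidification.
It is stable under tensor products, duals and pull-back by $[n]$. It is also
stable under pull-back by $T_\tau$ for a torsion point $\tau$. Indeed,
N\'eron's metrics are compatible with translations up to constants $\gamma_v$,
and \eqref{eq:height} gives $\sum_v \log \gamma_v = 0$ in this case.

Let $s$ be a non-zero global section of a canonically metrized line bundle, and
let $E$ be its divisor. Put
\[
\|s\|_v := \sup_{x \in A(\KK_v)} \|s(x)\|_v,
\qquad
c(E) = c(s) := \sum_v \log \|s\|_v .
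\]
The sum is finite and depends only on $E$. For effective divisors $E$ and $E'$,
an integer $n \geq 1$ and a torsion point $\tau$, we have
\begin{equation} \label{eq:size}
\begin{gathered}
c(E) \geq 0, \qquad c(E + E') \leq c(E) + c(E'), \\
c([n]^{*} E) = c(T_\tau^{*} E) = c(E).
\end{gathered}
\end{equation}
The first inequality is \eqref{eq:height} at a torsion point outside $E$, and
the second is clear. The equalities hold because $[n]$ and $T_\tau$ are
surjective on $A(\KK_v)$.

\subsection{Theta functions}

The next proposition collects the standard facts that we need on
non-archimedean uniformization, which is due to Raynaud and to Bosch and
L\"utkebohmert \cite{BL}. Accounts that include the metrics and the Fourier
expansions are \cite[\S 4]{Gu10}, \cite{FRSS} and \cite{dJS}.

\begin{Proposition} \label{prop:theta}
Fix a place $v$. There exist an integer $r = r_v \geq 0$, a lattice
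$\Lambda \subset \RR^r$ contained in $\QQ^r$, a surjective homomorphism
$\val : A(\KK_v) \to \QQ^r / \Lambda$, and a quadratic form $Q_M$ on $\RR^r$
for each line bundle $M$ on $A$, with the following properties.
\begin{enumerate}
\item If $A$ has good reduction at $v$, then $r = 0$. For every $n \geq 1$ we
have $\val(A[n]) = n^{-1} \Lambda / \Lambda$.
\item The form $Q_M$ is additive in $M$ and depends only on the numerical class
of $M$. It is positive definite if $M$ is ample.
\item Let $s$ be a non-zero section over $\KK_v$ of a canonically metrized
bundle $M$. For $u \in \QQ^r$ put
\[
f_s(u) := \sup \{ \log \|s(x)\|_v \mid \val(x) = u \bmod \Lambda \}.
\]
Then there are $a_\chi \in \RR \cup \{-\infty\}$ and an affine function $\ell$
such that
\[
f_s(u) = \max_{\chi \in \ZZ^r} \bigl( a_\chi - \langle \chi, u \rangle \bigr)
- Q_M(u) - \ell(u),
\]
and on any bounded set only finitely many $\chi$ attain the maximum.
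\item For two such sections, $f_{s \otimes s'} = f_s + f_{s'}$.
\end{enumerate}
\end{Proposition}

We recall how these statements are read off from the uniformization. One has
$A(\KK_v) = G(\KK_v)/\Gamma$, where $G$ is an extension of an abelian variety
$B$ with good reduction by $\mathbb{G}_m^r$. The valuations of the coordinates
of $\mathbb{G}_m^r$ extend to a homomorphism $\val : G(\KK_v) \to \QQ^r$, which
maps $\Gamma$ isomorphically onto a lattice $\Lambda$. Since $G(\KK_v)$ is
divisible, this gives (1). The pull-back of $M$ to $G$ comes from a line bundle
on $B$. Its canonical metric is the model metric coming from $B$, multiplied by
$\exp(-(Q_M + \ell) \circ \val)$, where $Q_M$ satisfies (2). The section $s$
lifts to a convergent Fourier series indexed by the characters $\chi$ of
$\mathbb{G}_m^r$. On a fiber of $\val$, the supremum norm of such a series is
its Gauss norm. This norm is the maximum of the norms of the terms and is
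multiplicative, which gives (3) and (4).

By (3), $f_s$ extends to a continuous function on the torus $\RR^r/\Lambda$,
and $\log \|s\|_v = \max f_s$. Moreover $f_s + Q_M$ is convex and piecewise
affine on $\RR^r$. Integrals over the torus are taken for the Haar measure of
mass $1$. If $r = 0$, as is the case for almost all $v$, the torus is a point
and $f_s$ is the number $\log \|s\|_v$.

\section{Two local estimates} \label{s:local}

Throughout this section the place $v$ is fixed. The first lemma says that the
supremum norm is multiplicative up to an error that depends on only one of the
two factors.

\begin{Lemma} \label{lem:product}
Let $L$ be an ample line bundle on $A$. There is a constant $\kappa_v \geq 0$,
equal to $0$ if $r_v = 0$, with the following property. Let $s$ and $w$ be
sections over $\KK_v$ of canonically metrized line bundles, and suppose that
the bundle of $w$ is numerically equivalent to $L^{\otimes m}$ with
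$m \geq 1$. Then
\[
\|s \otimes w\|_v \geq e^{-\kappa_v m} \, \|s\|_v \, \|w\|_v .
\]
\end{Lemma}

\begin{proof}
We may assume that $s$ and $w$ are non-zero. Let $u_0$ be a point at which
$f_w$ is maximal. The function
$\phi(t) := f_w(u_0 + t) - f_w(u_0) + m Q_L(t)$ is convex, vanishes at $0$, and
is at most $m Q_L$. For every $\epsilon > 0$, convexity gives
\[
\phi(t) \geq - \epsilon^{-1} \phi(-\epsilon t) \geq - \epsilon m Q_L(t).
\]
Hence $\phi \geq 0$. Let $\kappa_v$ be the maximum of $Q_L$ on a closed
fundamental parallelepiped of $\Lambda$. Then
$\min f_w \geq \max f_w - \kappa_v m$, and therefore
\[
\max (f_s + f_w) \geq \max f_s + \max f_w - \kappa_v m .
\]
We conclude by Proposition~\ref{prop:theta}\,(4).
\end{proof}

For a continuous function $f$ on $\RR^r/\Lambda$, consider the Riemann sums
\[
f^{(n)}(u) := n^{-r} \sum_{t \in n^{-1}\Lambda/\Lambda} f(u + t).
\]
They have the same integral as $f$, and they converge uniformly to $\int f$.
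The second lemma limits the speed of this convergence.

\begin{Lemma} \label{lem:riemann}
Let $s$ be a non-zero section of an ample line bundle $M$, and put $f := f_s$.
If $r \geq 1$, then there is a $\gamma > 0$ such that
\[
\max f^{(n)} - \int f \geq \frac{\gamma}{n^2}
\qquad \text{for all } n \geq 1 .
\]
\end{Lemma}

\begin{proof}
Put $Q := Q_M$, and let $Z \subset \RR^r$ be the set of points near which
$f + Q$ is not affine. For $\lambda \in \Lambda$ the function
$Q(u + \lambda) - Q(u)$ is affine, so $Z$ is $\Lambda$-invariant. By
Proposition~\ref{prop:theta}\,(3), the part of $Z$ in a fundamental
parallelepiped lies on finitely many hyperplanes
$\langle \chi_j, u \rangle = b_j$, where $\chi_j \in \ZZ^r \setminus \{0\}$ and
$1 \leq j \leq J$. Since $\Lambda \subset \QQ^r$, we may multiply these
equations by an integer and assume that
$\langle \chi_j, \Lambda \rangle \subset \ZZ$. Then every $u \in Z$ satisfies
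$\langle \chi_j, u \rangle \in b_j + \ZZ$ for some $j$.

Consider the $\Lambda$-periodic function
\[
F(u) := n^2 f^{(n)}(u/n)
= n^{-r} \sum_{\lambda \in \Lambda/n\Lambda}
n^2 f \Bigl( \frac{u + \lambda}{n} \Bigr).
\]
We have $n^2 Q((u + \lambda)/n) = Q(u + \lambda)$, which differs from $Q(u)$ by
an affine function. Also, $(u + \lambda)/n \in Z$ implies
$\langle \chi_j, u \rangle \in n b_j + \ZZ$ for some $j$. So $F + Q$ is affine
near every $u$ such that $\langle \chi_j, u \rangle \notin n b_j + \ZZ$ for all
$j$.

Choose, independently of $n$, an open ball $U$ centered at $0$ which injects
into $\RR^r/\Lambda$ and on which $|\langle \chi_j, \cdot \rangle| < 1/(3J)$
for all $j$. Each $\chi_j$ induces a surjective homomorphism
$\RR^r/\Lambda \to \RR/\ZZ$. Hence the set of $u$ such that
$\langle \chi_j, u \rangle$ is within $1/(3J)$ of $n b_j + \ZZ$ for some $j$
has measure at most $2/3$. Take $u_0$ outside this set. Then $F + Q$ is affine
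on $u_0 + U$, so the non-negative function $\Phi := \max F - F$ satisfies
\[
\Phi(u_0 + t) + \Phi(u_0 - t) = 2 \Phi(u_0) + 2 Q(t) \geq 2 Q(t)
\qquad (t \in U).
\]
Integrating over $U$, we find
\[
n^2 \Bigl( \max f^{(n)} - \int f \Bigr) = \int \Phi \geq \int_U Q .
\]
The last integral is positive and does not depend on $n$.
\end{proof}

\section{Vanishing of the size} \label{s:size}

In this section $A$ is an abelian variety over $\Kb$ of dimension $g \geq 1$.

\subsection{Divisors of large degree with dense small points}

Let $L$ be an even ample line bundle on $A$. We first note that its high powers
have small bases. This is a form of Tate's limit argument.

\begin{Lemma} \label{lem:basis}
Let $\eta > 0$. For all large $N$, the space $H^0(A, L^{\otimes N})$ has a
basis consisting of sections of size at most $\eta N$.
\end{Lemma}

\begin{proof}
Take non-zero sections $t_0, \dots, t_l$ of $L^{\otimes 3}$ without common
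zero, and fix $n$ such that $c(t_i) \leq \eta n^2$ for all $i$. The sections
$[n]^{*} t_i$ of $L^{\otimes 3n^2}$ have no common zero either. So
$\bigoplus_{N \geq 0} H^0(A, L^{\otimes N})$ is a finite module over the
algebra that they generate. Thus $H^0(A, L^{\otimes N})$ is spanned by products
of at most $N/(3n^2)$ of the $[n]^{*} t_i$ with one of finitely many fixed
sections. By \eqref{eq:size}, such a product has size at most
$\eta N / 3 + O(1)$.
\end{proof}

The following proposition is the global step of the proof.

\begin{Proposition} \label{prop:upper}
For every $\epsilon > 0$ there is a $d_0$ with the following property. If $E$
is a prime divisor on $A$ with dense small points, and
$\OO_A(E) \equiv L^{\otimes d}$ for an integer $d \geq d_0$, then
$c(E) \leq \epsilon d$.
\end{Proposition}

\begin{proof}
Choose the constants $\kappa_v$ of Lemma~\ref{lem:product} at the places of a
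field of definition of $(A, L)$, and use the same constants at the places above
them. Then $\kappa := \sum_v \kappa_v$ is finite and depends only on $(A, L)$.

Fix $\delta, \eta > 0$, and put
\[
m := \lceil \delta d \rceil, \qquad N := d + m, \qquad
M := L^{\otimes N} \otimes \OO_A(-E) \equiv L^{\otimes m}.
\]
Give $L$ and $\OO_A(E)$ canonical metrics, and give $M$ the induced ones. Let
$s$ be a section of $\OO_A(E)$ with divisor $E$. For large $d$,
Lemma~\ref{lem:basis} provides a basis $t_1, \dots, t_R$ of
$H^0(A, L^{\otimes N})$ with $c(t_i) \leq \eta N$. Let $w_1, \dots, w_S$ be any
basis of $H^0(A, M)$. By the Riemann--Roch theorem for ample bundles
\cite[\S 16]{Mu},
\begin{equation} \label{eq:RR}
R/S = (N/m)^g \leq (1 + \delta^{-1})^g .
\end{equation}

The sections of $L^{\otimes N}$ that vanish on $E$ form the subspace with basis
$s w_1, \dots, s w_S$. The points of $E$ with $\hh_L \leq \eta$ are dense in
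$E$, so we can choose $R - S$ of them, say $x_1, \dots, x_{R-S}$, such that
vanishing at these points defines the same subspace. For
$y = (y_1, \dots, y_S) \in A^S$, put
\[
\Delta(y) := \det \bigl( t_i(z_j) \bigr)_{1 \leq i, j \leq R},
\qquad
(z_1, \dots, z_R) := (x_1, \dots, x_{R-S}, y_1, \dots, y_S).
\]
If we pass to a basis whose last members are $s w_1, \dots, s w_S$, the matrix
becomes block triangular. Hence
\begin{equation} \label{eq:det}
\Delta(y) = \omega \otimes s(y_1) \otimes \dots \otimes s(y_S) \otimes W(y),
\qquad W(y) := \det \bigl( w_i(y_j) \bigr),
\end{equation}
where $\omega$ is a non-zero element of
$\bigotimes_j L^{\otimes N}|_{x_j}$ that does not depend on $y$. Since the
$w_i$ are linearly independent, there is a torsion point $\tau \in A^S(\Kb)$
with $W(\tau) \neq 0$.

We now estimate $\Delta$ at a place $v$. The ultrametric inequality gives
$\|\Delta(y)\|_v \leq \prod_i \|t_i\|_v$ for all $y \in A(\KK_v)^S$. For a
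lower bound, put
\[
\mu_j := \sup_{y} \|s(y_1)\|_v \cdots \|s(y_j)\|_v \, \|W(y)\|_v
\qquad (0 \leq j \leq S).
\]
When all variables except $y_j$ are fixed, $W$ is a section of $M$ tensored
with a fixed line. So Lemma~\ref{lem:product} gives
$\mu_j \geq e^{-\kappa_v m} \|s\|_v \, \mu_{j-1}$. As
$\mu_0 \geq \|W(\tau)\|_v$, we obtain from \eqref{eq:det} that
\[
\|\omega\|_v \, \bigl( e^{-\kappa_v m} \|s\|_v \bigr)^{S} \, \|W(\tau)\|_v
\leq \prod_{i=1}^{R} \|t_i\|_v .
\]

Take logarithms and sum over $v$. By \eqref{eq:height},
\[
\sum_v \log \|W(\tau)\|_v = 0,
\qquad
\sum_v \log \|\omega\|_v = - N \sum_j \hh_L(x_j) \geq - \eta N R .
\]
Hence $S \, (c(E) - \kappa m) \leq 2 \eta N R$. With \eqref{eq:RR}, this yields
\[
\frac{c(E)}{d} \leq \kappa \Bigl( \delta + \frac{1}{d} \Bigr)
+ 2 \eta \Bigl( 1 + \delta + \frac{1}{d} \Bigr) (1 + \delta^{-1})^g .
\]
The right-hand side is at most $\epsilon$ if we take first $\delta$ small, then
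$\eta$ small, and then $d$ large.
\end{proof}

\subsection{Divisors with trivial stabilizer}

\begin{Proposition} \label{prop:zero}
Suppose that $g \geq 2$. Let $D$ be a prime divisor on $A$ with trivial
stabilizer and dense small points. Then $c(D) = 0$.
\end{Proposition}

\begin{proof}
Since $\Pic^0(A)$ is divisible, there is an even line bundle
$L \equiv \OO_A(D)$. It is ample because $D$ has finite stabilizer
\cite[\S 6, Application~1]{Mu}.

Let $n$ run through the positive integers that are invertible in $k$. The prime
divisor $E_n := [n](D)$ has dense small points. The map $[n]$ is \'etale, and
the $n^{2g}$ translates of $D$ by $A[n]$ are distinct, so
\begin{equation} \label{eq:pullback}
[n]^{*} E_n = \sum_{a \in A[n]} T_a^{*} D .
\end{equation}
It follows that $n^2 E_n \equiv n^{2g} D$, that is,
$\OO_A(E_n) \equiv L^{\otimes n^{2g-2}}$. As $g \geq 2$, the exponent tends to
infinity, and Proposition~\ref{prop:upper} gives $c(E_n) = o(n^{2g-2})$.

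Let $s$ be a section with divisor $D$. For each place $v$ of a field of
definition of $A$ and $s$, let $f_v$ denote the function $f_s$ at $v$. By
Proposition~\ref{prop:theta}\,(1) and (4), the logarithm of the supremum norm
of $\bigotimes_{a \in A[n]} T_a^{*} s$ at any place above $v$ equals
\[
\max_u \sum_{a \in A[n]} f_v(u + \val(a)) = n^{2g} \max f_v^{(n)} .
\]
Thus \eqref{eq:size} and \eqref{eq:pullback} give
\[
0 \leq \sum_v \max f_v^{(n)} = n^{-2g} c(E_n) = o(n^{-2}).
\]
Only the finitely many terms with $r_v \geq 1$ depend on $n$. Letting
$n \to \infty$, we find $\sum_v \int f_v = 0$. Consequently
\[
\sum_v \Bigl( \max f_v^{(n)} - \int f_v \Bigr) = o(n^{-2}).
\]
Every term here is non-negative, so Lemma~\ref{lem:riemann} shows that
$r_v = 0$ for all $v$. Each $f_v$ is therefore a number, and
$c(D) = \sum_v \max f_v = \sum_v \int f_v = 0$.
\end{proof}

\section{Non-density of small points} \label{s:main}

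\subsection{Descent to the constant field}

For the naive height, density of small points is easy to understand.

\begin{Lemma} \label{lem:naive}
Let $Y \subset \PP^l_{\Kb}$ be a subvariety in which the points with
$h \leq \epsilon$ are dense for every $\epsilon > 0$. Then $Y$ is defined over
$k$.
\end{Lemma}

\begin{proof}
Fix $d \geq 1$. Choose monomials $p_1, \dots, p_R$ that form a basis of the
degree $d$ part of the homogeneous coordinate ring of $Y$. Any monomial $p_0$
of degree $d$ satisfies a relation $p_0 = \sum_{i \geq 1} a_i p_i$ on $Y$ with
$a_i \in \Kb$, and these relations span the degree $d$ part of the ideal of $Y$.

By density, there are $y_1, \dots, y_R \in Y(\Kb)$ of height at most $\epsilon$
with $\det (p_i(y_j))_{i, j \geq 1} \neq 0$. By Cramer's rule, the maximal
minors of the matrix $(p_i(y_j))_{i \geq 0,\, j \geq 1}$ are, up to sign,
homogeneous coordinates of the point $(1 : a_1 : \dots : a_R)$. The ultrametric
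inequality bounds the height of this point by $R d \epsilon$. Since $\epsilon$
is arbitrary, the height is $0$, and so $a_i \in k$.
\end{proof}

All three theorems of the introduction follow from the next one.

\begin{Theorem} \label{thm:descent}
Let $A$ be an abelian variety over $\Kb$ of dimension at least $2$. Suppose
that $A$ contains a prime divisor $D$ with trivial stabilizer and dense small
points. Then $A$ is constant, and so is every subvariety of $A$ with dense
small points.
\end{Theorem}

\begin{proof}
\emph{Step 1. Torsion translates of $D$ embed $A$.}
By the theorem of the square, the divisors
\[
D_{a,b} := T_a^{*} D + T_b^{*} D + T_{-a-b}^{*} D
\]
define a morphism $A \times A \to |3D|$. Let $V \subset H^0(A, \OO_A(3D))$ be
the span of their equations. Since torsion points are dense, $V$ has a basis
$t_0, \dots, t_l$ consisting of equations of divisors $D_{a,b}$ with $a$ and
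$b$ torsion.

Lefschetz's argument \cite[\S 17]{Mu} shows that
$\varphi := (t_0 : \dots : t_l)$ is a closed immersion. We recall it. Once $a$
is chosen, a general $b$ makes the last two summands of $D_{a,b}$ avoid any
given point. In particular $V$ has no base point. If $x \neq y$, then
$T_x^{*} D$ and $T_y^{*} D$ are distinct prime divisors. For $a$ on the first
but not on the second, $T_a^{*} D$ contains $x$ but not $y$. So $V$ separates
points. Finally, let $\partial$ be a non-zero invariant vector field. It does
not preserve the ideal of $D$, because the scheme $\Stab(D)$ is trivial. As $D$
is reduced, $\partial$ is transversal to $D$ at some point $z \in D$. It is
then transversal to $T_{z-x}^{*} D$ at $x$. So $V$ separates tangent vectors.

\smallskip
\emph{Step 2. Small points have small naive height.}
By Proposition~\ref{prop:zero} and \eqref{eq:size}, we have $c(t_i) = 0$ for
all $i$. Choose a torsion point $\tau$ at which no $t_i$ vanishes, and rescale
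the $t_i$ so that $t_i(\tau) = t_0(\tau)$. We have
$\|t_i(\tau)\|_v \leq \|t_i\|_v$ for all $v$, and the logarithms of both sides
have sum $0$. Hence equality holds, and $\|t_i\|_v = \|t_0\|_v$ for all $i$ and
$v$. For $x \in A(\Kb)$, formula \eqref{eq:height} now gives
\[
h(\varphi(x)) = \hh_{\OO_A(3D)}(x) + \sum_v \log \max_i \|t_i(x)\|_v
\leq \hh_{\OO_A(3D)}(x).
\]
Add the same inequality for $-x$ and use $h \geq 0$. We obtain
\begin{equation} \label{eq:compare}
h(\varphi(x)) \leq \hh_{L}(x),
\end{equation}
where $L := \OO_A(3D + 3[-1]^{*} D)$ is even and ample.

\smallskip
\emph{Step 3. Descent.}
By \eqref{eq:compare} and Lemma~\ref{lem:naive}, $\varphi(X)$ is defined over
$k$ for every subvariety $X \subset A$ with dense small points. This applies in
particular to $X = A$. By \eqref{eq:compare} again, $\varphi$ maps torsion
points to $k$-points. The graphs of addition and inversion on $\varphi(A)$
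therefore have dense sets of $k$-points, so they are defined over $k$ as well.
Thus $\varphi$ identifies $A$ with a constant abelian variety, in which every
$X$ as above is constant.
\end{proof}

\subsection{Proof of the results} \label{ss:results}

It remains to express Theorem~\ref{thm:descent} in terms of special
subvarieties. We use two classical facts.

First, the points of $A(\Kb)$ of canonical height $0$ are exactly the sums of a
torsion point and a point of $\Tr_A(\widetilde{A}^{\Kb/k}(k))$; see
\cite[Chapter~6, Theorem~5.4]{La}. So translation by such a point preserves
both specialness and density of small points.

Second, if $q : A \to A'$ is a surjective homomorphism, then Poincar\'e's
reducibility theorem gives a homomorphism $\psi : A' \to A$ and an integer
$n \geq 1$ with $q \circ \psi = [n]$.

\begin{Lemma} \label{lem:special}
Let $X$ be a subvariety of $A$.
\begin{enumerate}
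\item Suppose that $X$ has dense small points, and let $G$ be the abelian
subvariety generated by $X - X$. Then $X - y \subset G$ for some point $y$ of
height $0$.
\item Let $q : A \to A'$ be a surjective homomorphism to a constant abelian
variety, and let $G$ be the reduced identity component of $\Ker q$. If
$X + G = X$ and $q(X)$ is constant, then $X$ is special.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take $\psi$ and $n$ for the quotient map $q : A \to A/G$. The image $q(X)$
is a single point, and this point has height $0$. Write it as $n z$ and put
$y := \psi(z)$.

(2) Take $\psi$ and $n$ for $q$. Then $A = G + \psi(A')$, so
$X \subset G + \psi(Z)$ for some irreducible component $Z$ of
$[n]^{-1}(q(X))$. Since $\dim X = \dim G + \dim Z$, this inclusion is an
equality. Now $Z$ is constant because $k$ is algebraically closed, and $\psi$
factors through $\Tr_A$ by a homomorphism defined over $k$. Hence $X$ is
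special.
\end{proof}

We also note the following. If $D$ is a prime divisor on $A$ and
$q : A \to A/\Stab(D)$ is the quotient map, then $D$ descends along $q$, and
$q(D)$ is a prime divisor with trivial stabilizer.

\begin{proof}[Proof of Theorem~\ref{thm:codim1}]
Let $X$ be a prime divisor with dense small points. Let
$q : A \to A' := A/\Stab(X)$ be the quotient map, and let $G$ be the reduced
identity component of its kernel. If $\dim A' = 1$, then $X$ is a translate of
$G$, and it is special by Lemma~\ref{lem:special}\,(1). If $\dim A' \geq 2$,
then $A'$ and $q(X)$ are constant by Theorem~\ref{thm:descent}, and $X$ is
special by Lemma~\ref{lem:special}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim1}]
Let $X$ be a curve with dense small points. By the universal property of the
trace, a special subvariety of an abelian subvariety of $A$ is special in $A$.
By Lemma~\ref{lem:special}\,(1), we may therefore assume that $X - X$ generates
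$A$. Put $g := \dim A$. If $g = 1$, then $X = A$ is special. Suppose that
$g \geq 2$.

Let $X_m$ be the sum of $m$ copies of $X$. If $\dim X_{m+1} = \dim X_m$, then
$X_m + x = X_{m+1}$ for every $x \in X$. In that case $X_m$ is stable under
$X - X$, and so $X_m = A$. It follows that $\dim X_m = \min(m, g)$. In
particular, $D := X_{g-1}$ is a prime divisor with dense small points.

Let $q : A \to A' := A/\Stab(D)$ be the quotient map. The same dimension
formula holds for the curve $q(X)$ in $A'$. Since $q(X)_{g-1} = q(D) \neq A'$,
we get $\dim A' > g - 1$, so $q$ is an isogeny. By Theorem~\ref{thm:descent},
applied with the divisor $q(D)$, both $A'$ and $q(X)$ are constant. Hence $X$
is special by Lemma~\ref{lem:special}\,(2).
\end{proof}

In dimension at most $3$, every proper subvariety is a point, a curve or a
divisor. We thus recover a further result of \cite{Ya17}.

\begin{Corollary}
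If $\dim A \leq 3$, then every subvariety of $A$ with dense small points is
special.
\end{Corollary}

\subsection{Bogomolov conjecture for curves} \label{ss:curves}

The case of a curve in its Jacobian follows directly from
Theorem~\ref{thm:descent}, without any use of the trace.

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
Suppose that the set in the statement is infinite for every $\epsilon > 0$.
Then the curve $X := \jmath(C) - P$ has dense small points, and so does the sum
$\Theta$ of $g - 1$ copies of $X$. The prime divisor $\Theta$ is a translate of
the theta divisor, so it defines a principal polarization of $J_C$. Its
stabilizer is contained in the kernel of this polarization and is therefore
trivial. By Theorem~\ref{thm:descent}, $X$ is the base change of a curve over
$k$. Since $C \cong X$, the curve $C$ is isotrivial, contrary to the
hypothesis.
\end{proof}

\end{document}
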